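\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Order bases and maximal order complexity]{Short proofs for order bases and maximal order complexity in Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Mgd}[2]{\big\{\,{#1}\;\big|\;{#2}\,\big\}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\concat}{{}^{\smallfrown}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\subjclass[2020]{Primary: 46B42, 46B15, Secondary: 03E15}
\keywords{Banach lattices, order bases, uniform bases, order convergence, complete coanalytic sets}

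\begin{abstract}
We give short proofs of three theorems of Avil\'es, Rosendal, Taylor and Tradacete. The first says that an order or $\sigma$-order basis with dense linear span in a Banach lattice satisfies a maximal inequality and is both a uniform and a Schauder basis. We derive it from the Baire category theorem and one lemma on series.

The other two provide separable Banach lattices in which, respectively, the decreasing sequences with infimum zero and the order unbounded increasing positive sequences form a $\mathbf\Pi^1_1$-complete set. We obtain both from a single compactness argument. Our examples are closed sublattices of $c_0(c)$.
\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proofs of the three theorems of \cite{MOC}. The first is about expansions in a Banach lattice $X$. A sequence $(e_n)$ is an order, $\sigma$-order or uniform basis for $X$ if each vector is the sum, in the corresponding sense, of exactly one series $\sum_na_ne_n$. The study of these bases in \cite{GKP,TT} raised the question of how they relate to Schauder bases. The following answer was obtained under analytic determinacy in \cite{ARTT} and in ZFC in \cite{MOC}. As usual, $[e_n]$ is the closed linear span.

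\begin{theorem}\label{thmA}
Suppose that $(e_n)$ is an order basis or a $\sigma$-order basis for a Banach lattice $X$, and that $X=[e_n]$. Then $(e_n)$ is a uniform basis and a Schauder basis, with the same coordinate functionals. Moreover, for some $C<\infty$, all finite sequences of scalars satisfy
\begin{equation}\label{eq:max}
\Bigg\lVert\bigvee_{m=1}^N\Big|\sum_{k=1}^ma_ke_k\Big|\Bigg\rVert
\leqslant C\,\Bigg\lVert\sum_{k=1}^Na_ke_k\Bigg\rVert.
\end{equation}
\end{theorem}

The proof in \cite{MOC} first reduces order convergence to $\sigma$-order convergence. It then renorms $X$ by the order bounds of the partial sums, proves the new norm complete by a diagonal construction, and applies the inverse mapping theorem. Uniform convergence comes from \cite[Theorem 2.1]{TT}.

We keep two ideas of that proof: to estimate the norms of order bounds, and to identify a limit of expansions by uniqueness. However, we bound remainders instead of partial sums, and we witness convergence by sets instead of decreasing sequences. The essential step then becomes the observation that order bounds for remainders can be summed (Lemma~\ref{lem:series}), and its proof covers both convergences at once. The reduction, the renorming, the diagonal construction and the appeal to \cite{TT} are no longer needed. The Baire category step is the classical one from the open mapping theorem, in the form isolated by Zabreiko \cite{Zab} and Jameson \cite{Jam}.

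The other two theorems concern the sets
\begin{align*}
X_{\downarrow0}&=\Mgd{(x_n)\in X^\N}{x_1\geqslant x_2\geqslant\ldots\text{ and }\inf\nolimits_nx_n=0},\\
X^{\uparrow\infty}&=\Mgd{(x_n)\in X^\N}{0\leqslant x_1\leqslant x_2\leqslant\ldots\text{ has no upper bound in }X}.
\end{align*}
These were studied in \cite{HOF}, where it is shown that, for separable $X$, the first is Borel if and only if $\sigma$-order convergence is analytic. Separable lattices in which they are complete coanalytic were found in \cite{MOC}. Our proof also places the examples inside $c_0(c)$, the $c_0$-sum of countably many copies of the lattice $c$ of convergent sequences.

\begin{theorem}\label{thmB}
The separable Banach lattice $c_0(c)$ has a closed sublattice $X$ whose set $X_{\downarrow0}$ is $\mathbf\Pi^1_1$-complete.
\end{theorem}

\begin{theorem}\label{thmC}
The separable Banach lattice $c_0(c)$ has a closed sublattice $Y$ whose set $Y^{\uparrow\infty}$ is $\mathbf\Pi^1_1$-complete.
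\end{theorem}

From \cite{MOC} we take the use of functions on $\N^{<\N}$ whose value at a node is the limit of the values at its children, the coordinatewise domination of branches, and the definition of $Y$ as the kernel of evaluation at the root. In that paper the lattices are closures of finite-rank elements for a carefully weighted norm. Each theorem then has its own reduction, built by pasting an auxiliary sequence at the exits of a tree and analysed by norm estimates and well-founded induction.

Two changes remove these steps. We define the lattice by linear equations in $c_0(c)$, so that no approximation is required. We also replace a tree by the sets of branches allowed by its finite pieces, so that each coordinate of the reduction is locally constant. One lemma on closed subsets of $\N^\N$ then gives both theorems.

Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:bases} contains the proof of Theorem~\ref{thmA}. The two lattices are defined in Section~\ref{sec:lattice}, and Theorems~\ref{thmB} and~\ref{thmC} are proved in Section~\ref{sec:complete}. Beyond elementary facts, we use only the Baire category theorem and the $\mathbf\Pi^1_1$-completeness of well-foundedness.

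\subsection{Formalization and LLM usage}
This note was written by a language model. Its proofs, unlike those of \cite{MOC}, have not been checked in Lean.

\section{Preliminaries}\label{sec:prelim}

Scalars are real and $\N=\{1,2,\ldots\}$. We use freely that the order of a Banach lattice is norm closed.

Call $z\in X_+$ an \emph{eventual bound} for a sequence $(y_m)$ if $|y_m|\leqslant z$ for all but finitely many $m$. The sequence is \emph{order null} if some decreasing net of eventual bounds has infimum $0$, and \emph{$\sigma$-order null} if some decreasing sequence of eventual bounds does. It is \emph{uniformly null} if there is $z\in X_+$ such that $z/k$ is an eventual bound for each $k\in\N$. In each sense, $x_m$ converges to $x$ when $(x-x_m)$ is null. Uniform convergence implies norm convergence.

A \emph{witness} for $(y_m)$ is a non-empty set of eventual bounds with infimum $0$. Finite infima of eventual bounds are eventual bounds, so
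\begin{quote}
\emph{a sequence is order null if and only if it has a witness, and $\sigma$-order null if and only if it has a countable witness}
\end{quote}
(compare \cite[Lemma 2.3]{ARTT}). If $D$ and $D'$ are witnesses for $(y_m)$ and $(y'_m)$, then $|\lambda|D+D'$ is a witness for $(\lambda y_m+y'_m)$. Hence the null sequences of either kind form a vector space. Each of them is order bounded, as one sees by joining an eventual bound with finitely many $|y_m|$.

A \emph{tree} is a subset of $\N^{<\N}$ that contains $\emptyset$ and all initial segments of its elements. We write $|s|$ for the length of $s\in\N^{<\N}$, $s\concat n$ for its extension by $n$, and $b|m$ for the first $m$ terms of $b\in\N^\N$. The trees form a closed subset $\Tr$ of $2^{\N^{<\N}}$. The set $\WF$ of trees without an infinite branch is $\mathbf\Pi^1_1$-complete \cite[Section 27]{Kechris}. Thus a coanalytic set is $\mathbf\Pi^1_1$-complete as soon as $\WF$ is its preimage under a continuous map on $\Tr$.

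For separable $X$, the sets $X_{\downarrow0}$ and $X^{\uparrow\infty}$ are coanalytic, as noted in \cite{HOF}. Indeed, they are obtained from the closed sets of decreasing, respectively increasing, positive sequences by removing the projections to $X^\N$ of the Borel sets
\[
\Mgd{((x_n),y)}{y\not\leqslant0\text{ and }\forall n\ y\leqslant x_n}
\quad\text{and}\quad
\Mgd{((x_n),y)}{\forall n\ x_n\leqslant y}.
\]

\section{Order bases are uniform bases}\label{sec:bases}

Let $(e_n)$ be an order or $\sigma$-order basis for a Banach lattice $X$. The word \emph{null} will refer to the corresponding convergence, and in the $\sigma$-order case all witnesses are required to be countable. For $m\geqslant0$, let $P_mx$ be the $m$th partial sum of the expansion of $x$, and put
\[
Q_mx=x-P_mx,
\]
so that $Q_0x=x$. By uniqueness of expansions, these maps are linear, the $e_n$ are non-zero, and every finite sum $\sum_{n\leqslant N}a_ne_n$ is its own expansion. Say that $u\in X_+$ \emph{controls} $x$ if
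\[
|Q_mx|\leqslant u\qquad(m\geqslant0).
\]
Since $(Q_mx)_m$ is null, every $x$ is controlled by some $u$.

\begin{lemma}\label{lem:series}
If $u_r$ controls $x_r$ for each $r\in\N$ and $\sum_r\norm{u_r}<\infty$, then $\sum_ru_r$ controls $x=\sum_rx_r$.
\end{lemma}

\begin{proof}
For every $m\geqslant0$, the series $y_m=\sum_rQ_mx_r$ converges absolutely and $|y_m|\leqslant\sum_ru_r$. We must show that $y_m=Q_mx$. We have $y_0=x$, and $y_{m-1}-y_m$ lies in the closed subspace $\R e_m$ for $m\geqslant1$. So there are scalars $a_n$ with $y_m=x-\sum_{n\leqslant m}a_ne_n$ for all $m$. By uniqueness of the expansion of $x$, it suffices to prove that $(y_m)$ is null.

For $R\in\N$, put $U_R=\sum_{r>R}u_r$ and let $D_R$ be a witness for the null sequence $\big(Q_m(x_1+\cdots+x_R)\big)_m$. Since
\[
|y_m|\leqslant|Q_m(x_1+\cdots+x_R)|+U_R,
\]
the set $D=\bigcup_R(D_R+U_R)$ consists of eventual bounds for $(y_m)$. It is countable if every $D_R$ is. A lower bound $h$ of $D$ satisfies $h-U_R\leqslant\inf D_R=0$ for all $R$, and hence $h\leqslant0$, because $\norm{U_R}\to0$. Thus $D$ is a witness for $(y_m)$.
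\end{proof}

\begin{prop}\label{prop:control}
There is $K<\infty$ such that every $x\in X$ is controlled by some $u$ with $\norm u\leqslant K\norm x$.
\end{prop}

\begin{proof}
Let $B$ be the set of vectors controlled by an element of norm at most $1$. It is convex and symmetric, and $X=\bigcup_nnB$. By the Baire category theorem, $\overline B$ contains a closed ball of some radius $\delta>0$ about $0$. Given $\norm x\leqslant\delta/2$, we can therefore choose recursively $x_r\in2^{-r}B$ with
\[
\norm{x-x_1-\cdots-x_r}\leqslant2^{-r-1}\delta\qquad(r\in\N).
\]
Lemma~\ref{lem:series} shows that $x=\sum_rx_r$ belongs to $B$. So $K=2/\delta$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $u$ controls $x$, then $|P_mx|=|Q_0x-Q_mx|\leqslant2u$ for all $m$. Proposition~\ref{prop:control} thus gives
\[
\Bigg\lVert\bigvee_{m=1}^N|P_mx|\Bigg\rVert\leqslant2K\norm x\qquad(x\in X,\ N\in\N).
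\]
This contains \eqref{eq:max}, with $C=2K$, and shows that each $P_m$ is continuous.

Now fix $x\in X=[e_n]$. Choose $v_k$ in the linear span of $(e_n)$ with $\norm{x-v_k}\leqslant4^{-k}$, and $u_k$ controlling $x-v_k$ with $\norm{u_k}\leqslant4^{-k}K$. Put $z=\sum_k2^ku_k$. For each $k$ and all large $m$ we have $Q_mv_k=0$, and so
\[
|x-P_mx|=|Q_m(x-v_k)|\leqslant u_k\leqslant2^{-k}z.
\]
Hence $P_mx\to x$ uniformly, and therefore in norm.

Finally, suppose that $x=\sum_nb_ne_n$ uniformly or in norm. In either case the series converges in norm, so continuity gives $P_mx=\sum_{n\leqslant m}b_ne_n$ for all $m$. As the $e_n$ are non-zero, this determines the $b_n$.
\end{proof}

\begin{rem}
The hypothesis $X=[e_n]$ was used only to choose the $v_k$. Thus \eqref{eq:max} and the continuity of the coordinate functionals hold for every order or $\sigma$-order basis of any Banach lattice, separable or not.
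\end{rem}

\section{Two closed sublattices of \texorpdfstring{$c_0(c)$}{c0(c)}}\label{sec:lattice}

Fix an enumeration $t_1,t_2,\ldots$ of $\N^{<\N}$ without repetitions. Call a function $x\colon\N^{<\N}\to\R$ \emph{continuous} if
\[
x(s)=\lim_nx(s\concat n)\qquad(s\in\N^{<\N}).
\]
(These are the continuous functions on the space $S_\omega$ of Arhangel'ski\u{\i} and Franklin \cite{AF}, although we shall not need that topology.) For such $x$, define $Jx=(f_k)_k\in c^\N$ by
\[
f_k(n)=\tfrac1k\,x(t_k\concat n).
\]
With the pointwise order and the norm $\norm x=\norm{Jx}_{c_0(c)}$, let
\[
X=\Mgd{x\text{ continuous}}{Jx\in c_0(c)},
\qquad
Y=\Mgd{y\in X}{y(\emptyset)=0}.
\]
Every bounded continuous function belongs to $X$. In particular, so does the constant function $\one$.

\begin{lemma}\label{lem:lattice}
The map $J$ identifies $X$ and $Y$ with closed sublattices of $c_0(c)$.
\end{lemma}

\begin{proof}
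The continuous functions form a vector lattice on which $J$ is a lattice homomorphism. It is injective, since $x(t_k)=k\lim_nf_k(n)$ for $f=Jx$. Every $f\in J(X)$ satisfies
\begin{equation}\label{eq:relations}
k\lim_nf_k(n)=jf_j(i)\qquad\text{whenever }t_k=t_j\concat i.
\end{equation}
Conversely, if $f\in c_0(c)$ satisfies \eqref{eq:relations}, define $x(t_k)=k\lim_nf_k(n)$. Then $x(t_j\concat i)=jf_j(i)$ for all $j$ and $i$, so $x$ is continuous and $Jx=f$. Thus $J(X)$ is the solution set of \eqref{eq:relations} in $c_0(c)$, which is closed. Lastly, $Y$ is the kernel of the bounded lattice homomorphism $x\mapsto x(\emptyset)$.
\end{proof}

For a non-empty set $F\subseteq\N^\N$, define
\[
x_F(s)=
\begin{cases}
1,&\text{if some }a\in F\text{ satisfies }a_i\leqslant s_i\text{ for all }i\leqslant|s|,\\
0,&\text{otherwise.}
\end{cases}
\]
If $x_F(s)=1$ on account of $a\in F$, then $x_F(s\concat n)=1$ for all $n\geqslant a_{|s|+1}$. If $x_F(s)=0$, then $x_F(s\concat n)=0$ for all $n$. So $x_F$ is continuous, and since $x_F(\emptyset)=1$, we have
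\[
x_F\in X_+\qquad\text{and}\qquad\one-x_F\in Y_+.
\]
Note also that $x_F\leqslant x_G$ when $F\subseteq G$.

\section{The sets \texorpdfstring{$X_{\downarrow0}$ and $Y^{\uparrow\infty}$}{of monotone sequences} are complete coanalytic}\label{sec:complete}

Both lattices detect whether a decreasing sequence of closed sets has a common point.

\begin{lemma}\label{lem:closed}
For non-empty closed subsets $F_1\supseteq F_2\supseteq\ldots$ of $\N^\N$, the following are equivalent.
\begin{enumerate}
\item $\bigcap_mF_m\neq\emptyset$.
\item The sequence $(\one-x_{F_m})$ has an upper bound in $Y$.
\item The sequence $(x_{F_m})$ has a lower bound $x\in X$ with $x\not\leqslant0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2): With $F=\bigcap_mF_m$, the function $\one-x_F$ is such an upper bound.

(2)$\Rightarrow$(3): If $y\in Y$ is an upper bound, take $x=\one-y$, for which $x(\emptyset)=1$.

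(3)$\Rightarrow$(1): Pick $s$ with $x(s)>0$. By continuity, every node at which $x$ is strictly positive has a child with the same property. So $s$ extends to some $b\in\N^\N$ with $x(b|m)>0$ for all $m\geqslant|s|$. For these $m$ we must have $x_{F_m}(b|m)=1$, that is, there is $a^m\in F_m$ with
\[
a^m_i\leqslant b_i\qquad(i\leqslant m).
\]
Each coordinate sequence $(a_i^m)_m$ is therefore bounded, so a subsequence of $(a^m)$ converges in $\N^\N$. As the sets $F_m$ are closed and decreasing, the limit lies in all of them.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmB} and~\ref{thmC}]
For $T\in\Tr$ and $m\in\N$, let
\[
F_m(T)=\Mgd{a\in\N^\N}{\text{no initial segment of $a$ lies in }\{t_1,\ldots,t_m\}\setminus T}.
\]
These sets are closed and decrease with $m$, and their intersection is the set of infinite branches of $T$. They are non-empty: since $\emptyset\in T$, the set $F_m(T)$ contains every $a$ with $a_1$ large enough. Define
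\[
\Theta(T)=\big(x_{F_m(T)}\big)_m\in X^\N,
\qquad
\Phi(T)=\big(\one-x_{F_m(T)}\big)_m\in Y^\N.
\]
The $m$th coordinate of either map depends only on $T\cap\{t_1,\ldots,t_m\}$ and is thus locally constant. Hence $\Theta$ and $\Phi$ are continuous. The sequence $\Theta(T)$ is positive and decreasing, while $\Phi(T)$ is positive and increasing, so Lemma~\ref{lem:closed} gives
\[
T\in\WF
\quad\Leftrightarrow\quad
\Phi(T)\in Y^{\uparrow\infty}
\quad\Leftrightarrow\quad
\Theta(T)\in X_{\downarrow0}.
\]
By Lemma~\ref{lem:lattice}, $X$ and $Y$ are separable Banach lattices. Therefore $X_{\downarrow0}$ and $Y^{\uparrow\infty}$ are coanalytic, and hence $\mathbf\Pi^1_1$-complete.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AF}
A.~V. Arhangel'ski\u{\i} and S.~P. Franklin, \emph{Ordinal invariants for topological spaces}, Michigan Math. J. \textbf{15} (1968), 313--320.

\bibitem{ARTT}
A.~Avil\'es, C.~Rosendal, M.~A. Taylor and P.~Tradacete, \emph{Coordinate systems in Banach spaces and lattices}, Ann. Sci. \'Ec. Norm. Sup\'er., to appear, arXiv:2406.11223.

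\bibitem{HOF}
A.~Avil\'es, C.~Rosendal, M.~A. Taylor and P.~Tradacete, \emph{A classification of order convergence via a transfinite Fatou hierarchy} (2026), arXiv:2604.02588.

\bibitem{MOC}
A.~Avil\'es, C.~Rosendal, M.~A. Taylor and P.~Tradacete, \emph{Coordinate systems and maximal order complexity in Banach lattices} (2026), arXiv:2610.33462.

\bibitem{GKP}
A.~Gumenchuk, O.~Karlova and M.~Popov, \emph{Order Schauder bases in Banach lattices}, J. Funct. Anal. \textbf{269} (2015), 536--550.

\bibitem{Jam}
G.~J.~O. Jameson, \emph{Convex series}, Proc. Cambridge Philos. Soc. \textbf{72} (1972), 37--47.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

\bibitem{TT}
M.~A. Taylor and V.~G. Troitsky, \emph{Bibasic sequences in Banach lattices}, J. Funct. Anal. \textbf{278} (2020), 108448.

\bibitem{Zab}
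P.~P. Zabreiko, \emph{A theorem for semiadditive functionals}, Funct. Anal. Appl. \textbf{3} (1969), 70--72.

\end{thebibliography}

\end{document}
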